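# The sharp well-posedness criterion for flows of G₂-structures, and non-existence for the Laplacian coflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The second-order quasilinear flows of G₂-structures form a six-parameter family, up to lower-order terms. We determine exactly which parameters give a well-posed flow for all lower-order terms. We also prove that solutions of the Laplacian coflow are unique, but that a generic smooth coclosed G₂-structure admits no solution, even locally.

## 1. Results

Throughout, $M$ is a closed 7-manifold admitting G₂-structures. We use the conventions of [DGK]:
$$\psi=*\varphi,\quad \nabla_m\varphi_{ijk}=T_{mp}\psi_{pijk},\quad (\mathsf VT)_k=T_{ij}\varphi_{ijk},\quad F_{pq}=R_{ijkl}\varphi_{ijp}\varphi_{klq}.$$
Every 3-form is uniquely $h\diamond\varphi+X\lrcorner\psi$ with $h$ symmetric, and we write it as $(h,X)$. *Solutions are smooth up to and including $t=0$.*

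Dwivedi, Gianniotis and Karigiannis [DGK] showed that the second-order quasilinear geometric flows of G₂-structures have the form
$$\partial_t\varphi=(\mu\,\mathrm{Rc}+\nu Rg+a\,\mathcal L_{\mathsf VT}g+\lambda F)\diamond\varphi+(b_1\operatorname{div}T+b_2\operatorname{div}T^t)\lrcorner\psi+Q(T).\tag{1}$$
We allow $Q$ to be any smooth G₂-equivariant map from 2-tensors to 3-forms.

### Previously known results

The main theorem of [DGK], which extends Weiss–Witt [WW], gives short-time existence and uniqueness when $\mu=-1$, $\nu=0$ and
$$1\le b_1-a<5,\qquad b_1+b_2\ge1,\qquad |\lambda|<\tfrac1{16}(5-b_1+a).\tag{2}$$
This is the best general criterion I know. The later papers [Dw, FFLMS] treat the Ricci-harmonic flow and the gradient flow of the torsion energy, and extend them to other structure groups. For Riemannian metrics, Catino and Mantegazza [CM] recently settled one degenerate case, the Schouten flow.

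For coclosed initial data and constants $k,C_0$, consider
$$\partial_t\psi=\Delta_d\psi+k\,d\big((C_0-\operatorname{tr}T)\varphi\big),\tag{3}$$
where $\Delta_d$ is the Hodge Laplacian. Grigorian proved short-time existence and uniqueness for $k=2$ [G1], and noted that this extends to $k>1$ [G2].

The case $k=0$ is the *Laplacian coflow*, introduced with the opposite sign in [KMT]. Grigorian showed that it is not weakly parabolic. Whether it has short-time existence and uniqueness is listed as open in [DGK, §1.1]; see also [Pe].

### New results

Define the five **rates** of (1) by
$$\kappa_1=-\mu+4\lambda-12\nu,\quad \kappa_{1'}=b_1+b_2,\quad \kappa_6=b_1-a,\quad \kappa_8=-\mu+4\lambda,\quad \kappa_{12}=-\mu-4\lambda.\tag{4}$$

Call a flow **well-posed** on $M$ if solutions are determined by their initial values and the following holds. Every G₂-structure $\varphi_*$ has a $C^\infty$-neighbourhood $\mathcal U$ and constants $\varepsilon>0$, $C$, $m$ such that each $\varphi_0\in\mathcal U$ has a solution on $[0,\varepsilon]$, and
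$$\sup_{t\le\varepsilon}\|\varphi(t)-\varphi_*(t)\|_{C^2}\le C\|\varphi_0-\varphi_*\|_{C^m}.\tag{5}$$
Any finite loss of derivatives is allowed.

**Theorem A.** *For any $M$ and any $(\mu,\nu,a,\lambda,b_1,b_2)\in\mathbb R^6$, the following are equivalent.*

1. *The rates satisfy*
$$\kappa_6,\kappa_8,\kappa_{12}>0,\qquad \kappa_1,\kappa_{1'}\ge0,\qquad \kappa_1+\kappa_{1'}>0.\tag{$\star$}$$
2. *The flow (1) is well-posed on $M$ for every $Q$.*
3. *The flow (1) is well-posed on $M$ for every homogeneous quadratic $Q$.*

*If some rate is negative, then (1) is well-posed for no $Q$.*

For $\mu=-1$ and $\nu=0$, this replaces (2) by the optimal condition
$$b_1>a,\qquad b_1+b_2\ge0,\qquad|\lambda|<\tfrac14 .$$
Condition $(\star)$ includes two families, $\kappa_1=0$ and $\kappa_{1'}=0$, that no DeTurck term makes parabolic.

For a nonlinear system, failure of (5) does not by itself show that solutions fail to exist. The general non-existence results of Métivier [Me], for instance, concern data of limited regularity. We prove non-existence for $C^\infty$ data.

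Call $\varphi_0$ **locally solvable** if, for some nonempty open $\Omega\subset M$ and some $\varepsilon>0$, there is a solution on $\Omega\times[0,\varepsilon)$ with initial value $\varphi_0|_\Omega$. Spaces of G₂-structures carry the $C^\infty$ topology. Those below are completely metrizable, so the complement of a meagre set is dense.

**Theorem B.** *Suppose that no rate vanishes, and let $Q$ be arbitrary.*

1. *Solutions of (1) on $M$ are determined by their initial values, whatever the signs of the rates.*
2. *If some rate is negative, the locally solvable G₂-structures form a meagre set.*

Thus, away from five hyperplanes in $\mathbb R^6$, short-time existence for all data holds if and only if all rates are positive.

**Theorem C.** *Let $\mathcal X$ be the space of coclosed G₂-structures on $M$, or the subspace of those with a prescribed class $[\psi]$.*

1. *For all $k,C_0$, each $\varphi_0\in\mathcal X$ has at most one solution of (3).*
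2. *If $k\ge1$, each $\varphi_0\in\mathcal X$ has a short-time solution, and it stays coclosed.*
3. *If $k<1$, the locally solvable elements are meagre in $\mathcal X$. In particular, **the Laplacian coflow has no short-time solution for generic coclosed initial data.***

*Statements 1 and 3 also hold for $\partial_t\psi=-\Delta_d\psi$. They hold for $\partial_t\varphi=\Delta_d\varphi$ if $\mathcal X$ is replaced by the space of all G₂-structures.*

Every $M$ carries coclosed structures [CN], so short-time existence for the coflow fails on every $M$. In statement 2 only the endpoint $k=1$ is new. The last sentence settles two further questions raised in [DGK, §§1.1–1.2]. The Laplacian flow has no general short-time existence for non-closed data, and the Bryant–Xu solution [BX] is unique among all solutions, closed or not.

Two limitations should be noted. If all rates are nonnegative but $(\star)$ fails, particular choices of $Q$ may still be well-posed (the flow $\partial_t\varphi=0$ is an example), and we do not classify them. If one rate is negative and another is zero, we prove ill-posedness but not generic non-existence.

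**Tools.** We use the symbol formulas of [DGK, §6.3], DeTurck's trick with Hamilton's harmonic map argument [CK, Ch. 3], Schauder estimates, and the classical pseudodifferential calculus. We also use the following standard fact [Ta, Ch. 15, §8].

> **(P)** On a closed manifold, a system $\partial_tu=A^{ab}(x,u)\nabla_a\nabla_bu+f(x,u,\nabla u)$ has a smooth short-time solution for smooth data, provided the eigenvalues of $A^{ab}\xi_a\xi_b$ have positive real part for all $\xi\ne0$.

Lemma 3 is a Carleman argument of Lions–Malgrange type [LM]. Section 5 follows Hadamard's idea that solvability forces extra regularity of the data (see [Me]). Section 6 uses Lax's oscillatory solutions [La].

## 2. The symbol and the gauge

A **natural operator** $P$ assigns 3-forms to G₂-structures, commutes with local diffeomorphisms, and has the coordinate form $P^{ab}(\varphi)\partial_a\partial_b\varphi+f(\varphi,\partial\varphi)$ with smooth coefficients. The right side of (1) is an example. We prove Theorems A and B for $\partial_t\varphi=P(\varphi)$ with any natural $P$, where varying $Q$ means adding $Q(T)$ to $P$.

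Symbols $\sigma$ of linearizations are formed by replacing $\partial_a$ with $\xi_a$. Fix a unit covector $\xi$ and put
$$g^\perp=g-\xi\otimes\xi,\qquad J_{jk}=\xi_a\varphi_{ajk},\qquad(\xi\times X)_k=\xi_aX_b\varphi_{abk}.$$
Then $J^2=-g^\perp$ and $\xi\times(\xi\times X)=-X^\perp$.

The symbol of $Y\mapsto\mathcal L_Y\varphi$ is
$$\ell(Y)=\tfrac12(\xi\otimes Y+Y\otimes\xi,\,-\xi\times Y).$$
Let $\mathcal G$ be its 7-dimensional image. Naturality gives
$$DP_\varphi(\mathcal L_Y\varphi)=\mathcal L_YP(\varphi).\tag{6}$$
The right side has order one in $Y$, so $\sigma(P)$ annihilates $\mathcal G$.

Identify $\Lambda^3/\mathcal G$ with the complement $\mathcal V=\{(h,X):h\xi=0\}$, using
$$(\xi\otimes Y+Y\otimes\xi,\,0)\equiv(0,\,\xi\times Y)\pmod{\mathcal G}.\tag{7}$$
Then $\mathcal V=V_1\oplus V_{1'}\oplus V_6\oplus V_8\oplus V_{12}$, where
$$V_1=\mathbb R(g^\perp,0),\qquad V_{1'}=\mathbb R(0,\xi),\qquad V_6=\{(0,X):X\perp\xi\},$$
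$$V_8=\{(h,0)\in\mathcal V:hJ=Jh,\ \operatorname{tr}h=0\},\qquad V_{12}=\{(h,0)\in\mathcal V:hJ=-Jh\}.$$

**Lemma 1.** *The map induced by $\sigma(P)$ on $\Lambda^3/\mathcal G$ acts on each $V_i$ as a real constant $\kappa_i$, which we call a rate of $P$. For (1) the rates are given by (4).*

*Proof.* The stabilizer of $\xi$ in G₂ is SU(3). The five summands are the representations $\mathbb R,\mathbb R,\mathbb C^3,\mathfrak{su}(3),S^2\mathbb C^3$. The complex structures on $V_6$ and $V_{12}$ are $X\mapsto\xi\times X$ and $h\mapsto hJ$.

The symbol is even in $\xi$, so it also commutes with an element of G₂ sending $\xi$ to $-\xi$. That element acts by opposite signs on $V_1$ and $V_{1'}$, and anticommutes with both complex structures. Schur's lemma therefore gives real scalars. They are constant because $\mathrm{GL}(7,\mathbb R)$ is transitive on pairs $(\varphi,\xi)$ with $|\xi|=1$.

By [DGK, §6.3], on all of $\Lambda^3$ we have
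$$\sigma(T)(h,X)=hJ+\xi\otimes X,\tag{8}$$
and on $\mathcal V$ we have
$$\sigma(\mathrm{Rc})=-h-(\operatorname{tr}h)\xi\otimes\xi,\qquad\sigma(R)=-2\operatorname{tr}h,\qquad\sigma(F)=-4JhJ,$$
$$\sigma(\mathsf VT)=(\operatorname{tr}h)\xi+\xi\times X,\qquad\sigma(\operatorname{div}T)=X,\qquad\sigma(\operatorname{div}T^t)=\langle\xi,X\rangle\xi .$$
By (7), the induced map for (1) is
$$(h,X)\mapsto\big(-\mu h-4\lambda JhJ-2\nu(\operatorname{tr}h)g^\perp,\ \ b_1X+b_2\langle\xi,X\rangle\xi-aX^\perp\big).$$
Since $JhJ=-h$ on $V_1\oplus V_8$ and $JhJ=h$ on $V_{12}$, we obtain (4). ∎

Fix a metric $\bar g$ with connection $\bar\nabla$, and a constant $c>0$ **different from all five rates**. For a G₂-structure $u$ with metric $g=g_u$, put $W(u)^k=g^{ij}(\Gamma-\bar\Gamma)^k_{ij}$. The gauged flow is
$$\partial_tu=P(u)+c\,\mathcal L_{W(u)}u=A^{ab}(u)\bar\nabla_a\bar\nabla_bu+f(x,u,\bar\nabla u),\tag{9}$$
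where $A^{ab}=A^{ba}$. Let $\alpha_j$ be the distinct numbers among $c$ and the rates. There are at most six.

**Lemma 2.** *We have $A(u;\xi):=A^{ab}(u)\xi_a\xi_b=|\xi|_g^2\sum_j\alpha_j\Pi_j(u;\xi)$, where the $\Pi_j$ are the complementary real projections*
$$\Pi_j=\prod_{i\ne j}\frac{|\xi|_g^{-2}A-\alpha_i}{\alpha_j-\alpha_i}.$$
*If $\alpha_j\ne c$, the quotient map sends $\operatorname{im}\Pi_j$ isomorphically onto $\bigoplus_{\kappa_i=\alpha_j}V_i$.*

*Proof.* Let $|\xi|=1$. We have $\sigma(W)=2h\xi-(\operatorname{tr}h)\xi$, so $\sigma(W)\ell(Y)=Y$. Hence $A=\sigma(P)+c\,\ell\circ\sigma(W)$ equals $c$ on $\mathcal G$, and it induces the map of Lemma 1 on the quotient. Thus $\prod_j(A-\alpha_j)=0$. The roots are distinct, so $A$ is diagonalizable and the claims follow. ∎

We recall the usual correspondence between the two flows. If $u$ solves (9) and
$$\partial_ty_t=-cW(u)\circ y_t,\qquad y_0=\mathrm{id},\tag{10}$$
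then $\varphi=y_t^*u$ solves $\partial_t\varphi=P(\varphi)$. Conversely, given a solution $\varphi$, solve the harmonic map flow
$$\partial_ty=c\,\Delta_{g_{\varphi(t)},\bar g}\,y,\qquad y_0=\mathrm{id}.\tag{11}$$
While $y_t$ is a diffeomorphism, $u=(y_t^{-1})^*\varphi$ satisfies (9) and (10). This is a local computation based on $\Delta_{g_u,\bar g}\mathrm{id}=-W(u)$.

## 3. Linear estimates

The $L^2$ norm $\|\cdot\|$ and the Sobolev norms $\|\cdot\|_s$ refer to $\bar g$. Let $u(t)$, $0\le t\le t_0$, be a smooth family of G₂-structures. For $\delta\in[0,1]$ put
$$\Lambda=1+\bar\nabla^*\bar\nabla,\qquad\Delta_u=\bar\nabla_a\,g_u^{ab}\,\bar\nabla_b,\qquad\mathcal A_u^\delta=(A^{ab}(u)+\delta g_u^{ab})\bar\nabla_a\bar\nabla_b .$$
The divergence-form operator $\Delta_u$ is symmetric and nonpositive.

**Lemma 3.** *Let $z_j(t)$ be finitely many smooth tensor fields with $z_j(0)=0$. Suppose that, for nonzero real constants $e_j$ of either sign,*
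$$\|(\partial_t-e_j\Delta_u)z_j\|\le C\sum_i\|z_i\|_1 .$$
*Then all $z_j$ vanish.*

*Proof.* Put $H=1-\Delta_u$. Then $\langle Hv,v\rangle\simeq\|v\|_1^2$ and $|\langle\dot Hv,v\rangle|\le C\langle Hv,v\rangle$.

Let $\omega=ne^{-\beta t}$ and $\rho=-\dot\omega$, with $\beta>0$ and $n\ge e^{\beta t_0}$. Then $\rho\ge\beta$ and $\dot\rho=-\beta\rho$. For $z$ vanishing at $t=0$ and $t=t_0$, set $v=e^\omega z$ and $S=e_jH+\rho$. Integration by parts in $t$ gives
$$\int e^{2\omega}\|(\partial_t+e_jH)z\|^2=\int\|\dot v+Sv\|^2\ge\int\Big(\|Sv\|^2+\beta\rho\|v\|^2-C\langle Hv,v\rangle\Big).$$
Moreover,
$$\beta|e_j|\langle Hv,v\rangle\le\beta\|Sv\|\|v\|+\beta\rho\|v\|^2\le2\big(\|Sv\|^2+\beta\rho\|v\|^2\big).$$
Therefore
$$\int e^{2\omega}\|(\partial_t+e_jH)z\|^2\ge\big(\tfrac12\beta|e_j|-C\big)\int e^{2\omega}\langle Hz,z\rangle .$$

Apply this to $\chi(t)z_j$, where $\chi=1$ on $[0,t_1]$, $t_1<t_0$ and $\chi(t_0)=0$. Sum over $j$, and fix $\beta$ large enough to absorb the terms $\|\chi z_i\|_1^2$. Only the terms containing $\dot\chi$ remain, so
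$$\int_0^{t_1}e^{2\omega}\sum_j\|z_j\|^2\,dt\le C'e^{2\omega(t_1)},$$
with $C'$ independent of $n$. Letting $n\to\infty$ gives $z_j=0$ on $[0,t_1]$. ∎

**Lemma 4.** *Let $t_0\le1$, let $B(t)$ be a smooth family of real differential operators of order at most 3 on 3-forms, and let $w$ be smooth with*
$$\partial_tw=\mathcal A^\delta_uw+B\Lambda^{-1}w+q .$$

1. *If $(\star)$ holds, then*
$$\|w(t)\|^2\le C\Big(\|w(0)\|^2+\int_0^t\|q\|^2\Big).$$
*There is a fixed integer $r$ such that $C$ depends only on a compact set of positive forms containing the values of $u$, and on $C^r(M)$ bounds for $u$, $\partial_tu$ and the coefficients of $B$. It is independent of $\delta$.*
2. *If no rate vanishes, $\delta=0$, $q=0$ and $w(0)=0$, then $w=0$.*

Every real first-order differential operator has the form $B\Lambda^{-1}$.

*Proof.* Say that a classical pseudodifferential operator of integer order has *real type* if, in coordinates and real frames, the term of degree $l$ in its symbol is $i^l$ times a real matrix, for every $l$. Real differential operators have real type. In the formulas for products, adjoints and coordinate changes, each drop in degree comes with one factor $\pm i$. So these operations preserve real type, and so does taking an elliptic parametrix.

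Quantize $\Pi_j(u;\xi)$ using a fixed atlas and a real partition of unity. This gives operators $\mathsf P_j(t)$ of order 0 and real type, acting on complexified forms. After adding a fixed smoothing operator to one of them, $\sum_j\mathsf P_j=1$.

Put $z_j=\mathsf P_jw$, so that $w=\sum_j z_j$ and $\sum_j\|z_j\|^2\simeq\|w\|^2$. Then
$$\partial_tz_j=(\alpha_j+\delta)\Delta_uz_j+\sum_iG_jz_i+\mathsf P_jq,\tag{12}$$
where
$$G_j=\mathsf P_j\mathcal A_u^\delta-(\alpha_j+\delta)\Delta_u\mathsf P_j+\mathsf P_jB\Lambda^{-1}+\partial_t\mathsf P_j .$$
By Lemma 2 the symbols of degree 2 cancel. Hence $G_j$ has order 1 and real type. Part 2 now follows from Lemma 3.

For part 1, pair (12) with $z_j$, take real parts, and sum over $j$. The diffusion terms contribute at most
$$-c_1\sum_{\alpha_j>0}\|z_j\|_1^2+C\|w\|^2,\qquad c_1>0.$$
Both $G_j$ and $G_j^*$ have order 1, so
$$|\langle G_jz_i,z_j\rangle|\le C\min\big(\|z_i\|_1\|z_j\|,\ \|z_i\|\|z_j\|_1\big).$$
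If $\alpha_i>0$ or $\alpha_j>0$, Young's inequality absorbs this term at the cost of $C\|w\|^2$.

If zero is an eigenvalue, say $\alpha_0=0$, one term remains:
$$\operatorname{Re}\langle G_0z_0,z_0\rangle=\operatorname{Re}\langle\mathsf P_0^*G_0\mathsf P_0w,w\rangle .$$
The principal symbol of $\mathsf P_0^*G_0\mathsf P_0$ is $i\,\Pi_0^tb\,\Pi_0$ with $b$ real. By $(\star)$ and Lemma 2, $\Pi_0$ has rank one, say $\Pi_0=v\theta^t$. Then
$$\Pi_0^tb\,\Pi_0=(v^tbv)\,\theta\theta^t$$
is real and symmetric. So the principal symbol is skew-Hermitian, and the self-adjoint part of the operator has order 0. The remaining term is therefore at most $C\|w\|^2$.

We have shown $\frac d{dt}\sum_j\|z_j\|^2\le C(\|w\|^2+\|q\|^2)$, and Gronwall's inequality gives the estimate. We used finitely many operations of the calculus, on operators of fixed orders. Their bounds involve finitely many symbol seminorms, which gives the integer $r$. ∎

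## 4. Existence, uniqueness and dependence on the data

This section proves Theorem B(1) and the implication 1 ⇒ 2 of Theorem A. The implication 2 ⇒ 3 is trivial.

**Uniqueness.** Assume that $(\star)$ holds or that no rate vanishes. By (11), two solutions with the same initial value give, for a short time, solutions $u_1,u_2$ of (9) with that initial value. Their difference satisfies
$$\partial_tw=\mathcal A^0_{u_2}w+B'w,\tag{13}$$
where $B'$ is a real first-order operator whose coefficients are smooth functions of the 2-jets of $u_1$ and $u_2$. Lemma 4 gives $u_1=u_2$. The two families of diffeomorphisms solve the same ODE (10), so the original solutions agree for a short time. Restarting at the last time of agreement gives uniqueness on the whole common interval.

**Existence.** Assume $(\star)$ and fix $\varphi_*$. By Lemma 2 and (P), for $\delta\in(0,1]$ the equation
$$\partial_tu=\mathcal A_u^\delta u+f(x,u,\bar\nabla u),\qquad u(0)=\varphi_0,\tag{14}$$
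has a short-time solution. Choose $\eta>0$ so that the forms within $C^0$-distance $2\eta$ of $\varphi_*$ are positive. Consider a time interval starting at 0 on which
$$t\le1,\qquad\|u(t)-\varphi_*\|_{C^{r+2}}\le\eta.\tag{15}$$
There $\partial_tu$ is bounded in $C^r$, by the equation.

For $l\ge1$, apply $\Lambda^l$ to (14) and put $w=\Lambda^lu$. Collecting the derivatives of orders $2l+2$ and $2l+1$ gives
$$\partial_tw=\mathcal A_u^\delta w+B_l\Lambda^{-1}w+q_l,$$
where
$$B_l=-2l\,\big(\bar\nabla^d(A^{ab}+\delta g^{ab})\big)\bar\nabla_d\bar\nabla_a\bar\nabla_b+\frac{\partial f}{\partial(\bar\nabla_au)}\bar\nabla_a\Lambda .$$
The coefficients of $B_l$ are smooth functions of $(x,u,\bar\nabla u)$. The remainder $q_l$ is a sum of such functions times products $\bar\nabla^{i_1}u*\dots*\bar\nabla^{i_p}u$, with $p\ge0$, all $i_s\ge2$, and $\sum_s(i_s-2)\le2l-2$.

The Gagliardo–Nirenberg–Moser inequality, applied to the bounded tensor $\bar\nabla^2u$, gives $\|q_l\|\le C_l(1+\|u\|_{2l})$. Lemma 4 and Gronwall's inequality then yield
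$$\|u(t)\|_{2l}\le C_l(1+\|\varphi_0\|_{2l})\tag{16}$$
for every $l$, uniformly in $\delta$, as long as (15) holds.

Choose $l_0$ with $H^{2l_0}\subset C^{r+4}$. Let $\mathcal U$ be an $H^{2l_0}$-ball of smooth forms about $\varphi_*$, so small that $\|\varphi_0-\varphi_*\|_{C^{r+2}}<\eta/2$ on it. By (14) and (16), $\partial_tu$ is uniformly bounded in $C^{r+2}$. So (15) cannot fail before a time $\varepsilon>0$ independent of $\delta$ and of $\varphi_0\in\mathcal U$.

While (15) holds, (16) bounds all derivatives of $u$, so (P) continues the solution. Thus it exists on $[0,\varepsilon]$, with all space and time derivatives bounded independently of $\delta$. A subsequence converges smoothly as $\delta\to0$ to a solution of (9). Then (10) gives a solution of the original flow.

**The estimate (5).** Shrink $\mathcal U$ so that it is bounded in a sufficiently high Sobolev norm. By (16), so are the solutions. Let $u_*$ be the solution of (9) starting at $\varphi_*$. Then $w=u-u_*$ satisfies (13), and
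$$\Lambda^4(\mathcal A_{u_*}^0+B')=\mathcal A_{u_*}^0\Lambda^4+B\Lambda^3+(\text{order}\le8)$$
with $B$ real of order at most 3. Lemma 4 applied to $\Lambda^4w$, followed by Gronwall's inequality, gives
$$\|w(t)\|_{C^4}\le C\|w(t)\|_8\le C'\|w(0)\|_8 .$$
The vector fields in (10), and hence their flows, differ by $O(\|w(0)\|_8)$ in $C^3$. The pulled-back forms therefore differ by $O(\|w(0)\|_8)$ in $C^2$. This is (5) with $m=8$. ∎

## 5. Generic non-existence

In this section no rate vanishes. We write $B_\rho$ for the ball of radius $\rho$ about $0\in\mathbb R^7$, and take $\bar g$ Euclidean in (9).

By Lemma 2, $p_j(u;\xi)=|\xi|_g^{10}\,\Pi_j(u;\xi)$ is a homogeneous matrix **polynomial** of degree 10 in $\xi$. Write $p_j=\sum_{|I|=10}p_j^I(u)\xi^I$ and define
$$U_j=\sum_{|I|=10}p_j^I(u)\,\partial^Iu .$$
The next lemma shows that for $\alpha_j<0$, the initial value of $U_j$ is more regular than a count of derivatives predicts.

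**Lemma 5.** *Consider a family of solutions of (9) on $B_1\times[0,\varepsilon)$. Suppose they take values in a fixed compact set of positive forms, and $u(t)$ is uniformly bounded in $C^{12}(B_1)$. Suppose also that the initial values are bounded in $C^{l+1/2}(B_1)$ for an integer $l\ge11$. If $\alpha_j<0$, then $U_j(\cdot,0)$ is bounded in $C^{l-9}(B_{1/2})$.*

*Proof.* Since $p_jA=\alpha_j|\xi|_g^2p_j$, the derivatives of order 12 cancel on the left side of
$$\big(\partial_t-\alpha_jg^{ab}(u)\partial_a\partial_b\big)U_j=f_j(u,\partial u,\dots,\partial^{11}u),\tag{17}$$
which therefore holds for some smooth function $f_j$.

Let $(H_s)$ be the statement that the spatial $C^{s+1/2}$ norms of the family are uniformly bounded on each compact subcylinder of $B_1\times[0,\varepsilon)$. By assumption, $(H_{11})$ holds. All bounds below are meant on such subcylinders.

Assume $(H_s)$ with $s\ge11$. By (9), $\partial_tu$ is bounded in $C^{s-3/2}$. Interpolation gives $\|u(t)-u(t')\|_{C^s}\le C|t-t'|^{1/4}$. So the spatial derivatives of order at most $s$ are bounded in the parabolic Hölder space $C^{1/2,1/4}$.

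Differentiate (17) up to $s-11$ times in space. The coefficients and right sides of the resulting equations are bounded in $C^{1/2,1/4}$. We claim that
$$U_j(t)\ \text{is bounded in}\ C^{s-9+1/2},\ \text{up to and including } t=0,\tag{18}$$
in each of the following cases.

- **$\alpha_j<0$.** After reversing time, each component solves a scalar forward parabolic equation, and $t=0$ is the final time. Interior Schauder estimates give (18) with no further hypothesis on the initial data.
- **$\alpha_j>0$ and $s<l$.** Here $U_j(\cdot,0)$ is bounded in $C^{s-9+1/2}$. The local Schauder estimate for the initial value problem gives (18).

Thus for $s<l$, (18) holds for every $j$. Since $\sum_jp_j=|\xi|_g^{10}$, the sum $\sum_jU_j$ is a scalar elliptic operator of order 10 applied to $u$. Its coefficients are bounded in $C^{s+1/2}$. Elliptic Schauder estimates at each time give $(H_{s+1})$.

By induction $(H_l)$ holds. The first case with $s=l$ proves the lemma. ∎

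Let $\Theta$ be the local diffeomorphism $\varphi\mapsto\psi$. Its derivative is
$$D\Theta=*\big(\tfrac43\pi_1+\pi_7-\pi_{27}\big),\qquad D\Theta(h,X)=h\diamond\psi-X\wedge\varphi;\tag{19}$$
see [Jo, §10.3] and [DGK, §3.1]. We will need
$$D\Theta(\mathcal G\oplus V_{1'}\oplus V_{12})=\xi\wedge\Lambda^3.\tag{20}$$
To see this, note that $D\Theta\,\ell(Y)=\xi\wedge(Y\lrcorner\psi)$ and $D\Theta(0,\xi)=-\xi\wedge\varphi$. On $\xi^\perp$, the form $\psi$ restricts to $\pm\frac12J\wedge J$. For $h\in V_{12}$ we have $h\diamond J=hJ+Jh=0$, so $h\diamond\psi$ vanishes on $\xi^\perp$. This gives one inclusion, and both sides have dimension 20.

**Proposition 6.** *Suppose that no rate vanishes. The locally solvable elements are meagre in $\mathcal X$ in each of these cases:*

- *(a) $\mathcal X$ is the space of all G₂-structures, and some rate is negative;*
- *(b) $\mathcal X$ is one of the spaces of coclosed structures in Theorem C, and $\kappa_{1'}<0$ or $\kappa_{12}<0$.*

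Case (a) is Theorem B(2).

*Proof.* **Step 1: a countable decomposition.** Choose countably many coordinate balls $\overline{B_3}\subset M$ such that every nonempty open set contains one. Exhaust the positive forms on $\mathbb R^7$ by compact sets $K_N$.

For each ball and each $N$, let $E$ be the set of $\varphi_0\in\mathcal X$ having a solution on $\overline{B_3}\times[0,1/N]$ with values in $K_N$ and space-time $C^{20}$ norm at most $N$. Every locally solvable element lies in one of these countably many sets. It suffices to show that each $E$ is nowhere dense.

**Step 2: uniform local gauge fixing.** Given such a solution, extend its metric to $\mathbb R^7$ as $g'=\chi g+(1-\chi)\bar g$. Here $\chi$ is a fixed cutoff supported in $B_3$ and equal to 1 on $B_2$. Since the target is Euclidean, (11) becomes the linear equation $\partial_ty=c\Delta_{g'}y$.

Solve it on $\mathbb R^7$ with $y_0=\mathrm{id}$ and $y-\mathrm{id}$ bounded. Schauder estimates bound $y_t-\mathrm{id}$ and $\partial_ty$ in $C^{15}$ in terms of $N$. Hence, for $t<\varepsilon(N)$, the map $y_t$ is a diffeomorphism $C^1$-close to the identity and $y_t(B_2)\supset B_1$.

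Then $u=(y_t^{-1})^*\varphi$ solves (9) on $B_1\times[0,\varepsilon(N))$ with the same initial value $\varphi_0$. Its values lie in a fixed compact set of positive forms, and $u(t)$ is uniformly bounded in $C^{12}$. So Lemma 5 applies to any subset of $E$ that is bounded in $C^{l+1/2}$.

**Step 3: oscillating data.** Suppose that $\overline E$ has an interior point $\varphi_*$. Then $\overline E$ contains a $C^l$-neighbourhood of $\varphi_*$ in $\mathcal X$, for some $l\ge11$ with $l+1$ divisible by 4.

Choose a covector $\xi$ of unit length for $\varphi_*(0)$, a negative rate $\kappa_i=\alpha_j$, and $0\ne\gamma\in V_i$. In case (b), take $i=1'$ or $i=12$. Since $\Pi_j\gamma\equiv\gamma$ modulo $\mathcal G$, we have $p_j(\varphi_*(0);\xi)\gamma\neq0$.

In case (a), put
$$\varphi_n=\varphi_*+n^{-l-1/2}\chi(x)\cos(n\xi\cdot x)\,\gamma .$$
In case (b), use (20) to write $D\Theta_{\varphi_*(0)}\gamma=\xi\wedge\gamma'$, and define $\varphi_n$ near $\varphi_*$ by
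$$\Theta(\varphi_n)=\psi_*+d\big(n^{-l-3/2}\chi(x)\sin(n\xi\cdot x)\,\gamma'\big).$$

In both cases $\varphi_n\in\mathcal X$ for large $n$. The sequence converges to $\varphi_*$ in $C^l$, is bounded in $C^{l+1/2}$, and satisfies
$$\partial^I\varphi_n(0)=n^{1/2}\xi^I\gamma+O(1)\qquad(|I|=l+1).$$
For large $n$ we have $\varphi_n\in\overline E$. Replace $\varphi_n$ by an element of $E$ at $C^{l+1}$-distance less than $1/n$. All these properties persist.

Choose a multi-index $I$ with $|I|=l-9$ and $\xi^I\ne0$. For the initial value $\varphi_n$,
$$\partial^IU_j(0,0)=n^{1/2}\,\xi^I\,p_j(\varphi_*(0);\xi)\gamma+o(n^{1/2}).$$
This is unbounded, contradicting Lemma 5. ∎

## 6. Necessity of $(\star)$

We now complete the proof of Theorem A.

### 6.1 A consequence of well-posedness

Suppose that (5) holds at $\varphi_*$. Let $L(t)=DP_{\varphi_*(t)}$. Using the metric of $\varphi_*(t)$, set
$$\mathcal W(h,X)=2\operatorname{div}h-\nabla\operatorname{tr}h,\qquad\hat Lw=Lw+c\,\mathcal L_{\mathcal Ww}\varphi_*(t).$$
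The principal symbol of $\hat L$ is $A(\varphi_*(t);\xi)$. In a chart, write $\hat L=A^{ab}\partial_a\partial_b+B^a\partial_a+B^0$. Let $\hat L^t$ be its transpose for the bilinear pairing $(w,\zeta)=\int w\cdot\zeta\,dx$.

We claim that for all smooth $w_0$, and all smooth $\zeta(t)$ supported in a fixed compact subset of the chart,
$$|(w_0,\zeta(0))|\le C\|w_0\|_{C^m}\Big(\|\zeta(\varepsilon)\|+\int_0^\varepsilon\|(\partial_t+\hat L^t)\zeta\|\,dt\Big).\tag{21}$$

It suffices to treat real $w_0$. For small $\delta>0$, let $\varphi^\delta$ be the solution starting at $\varphi_*+\delta w_0$, and put $w=(\varphi^\delta(t)-\varphi_*(t))/\delta$. By (5), $\|w(t)\|_{C^2}\le C\|w_0\|_{C^m}$. Taylor's formula then gives $\partial_tw=Lw+O(\delta)$ in $C^0$.

Solve the linear parabolic equation
$$\partial_tY=c\,\mathcal W(w+\mathcal L_Y\varphi_*)=c\big(\Delta Y+\mathrm{Rc}(Y)+\mathcal Ww\big),\qquad Y(0)=0,$$
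and put $\hat w=w+\mathcal L_Y\varphi_*(t)$. The $H^1$ energy estimate for $Y$ gives $\|\hat w(t)\|\le C\|w_0\|_{C^m}$. By (6), $\partial_t\hat w=\hat L\hat w+O(\delta)$, and $\hat w(0)=w_0$. Integrating $\frac d{dt}(\hat w,\zeta)$ and letting $\delta\to0$ proves (21).

### 6.2 Violating (21)

Fix a constant covector $\xi$ of unit length at the centre $0$ of the chart, and put $S(x,t,\xi)=A(\varphi_*(x,t);\xi)^t$. Then
$$e^{-in\xi\cdot x}(\partial_t+\hat L^t)e^{in\xi\cdot x}=\partial_t-n^2S+in\big((\partial_{\xi_b}S)\partial_b+\tilde B\big)+\hat L^t,\tag{22}$$
where $\tilde B=\xi_a(2\partial_bA^{ab}-B^a)^t$.

If some rate is zero, let $\Pi=\Pi_0^t$ be the spectral projection onto $\ker S$. Define a real endomorphism of $\ker S(x,0,\xi)$ by
$$K(x)=\Pi\big((\partial_{\xi_b}S)(\partial_b\Pi)+\tilde B\big)\Pi\,\big|_{t=0}.$$
For the fixed chart, $c$ and $\xi$, it is determined by $P$ and the initial value $\varphi_*$.

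**Lemma 7.** *If some rate is negative, or if $K(0)$ has a non-real eigenvalue, then (21) is false.*

*Proof.* We start with an ODE fact. Let $Z(x)$ be a smooth matrix function such that $Z(0)$ has an eigenvalue with negative real part. Choose $\theta>0$ and a small closed ball about $0$ on which the spectrum of $Z(x)$ avoids the line $\operatorname{Re}z=-\theta$ and has a point to its left. Let $E_-(x)$ and $E_+(x)$ be the spectral projections for the left and right sides of this line.

Let $\mathcal S$ be the space of smooth functions $v(\tau,x)$, $\tau\ge0$, supported in the ball, each of whose derivatives is $O((1+\tau)^pe^{-\theta\tau})$ for some $p$. For $q\in\mathcal S$, the equation $\partial_\tau v=Zv+q$ has the solution
$$v=\int_0^\tau e^{(\tau-s)Z}E_-q(s)\,ds-\int_\tau^\infty e^{(\tau-s)Z}E_+q(s)\,ds\ \in\mathcal S .$$
The homogeneous equation has a solution $v_0=\chi(x)e^{\tau Z}E_-e\in\mathcal S$ with $v_0(0,\cdot)\not\equiv0$, for a suitable cutoff $\chi$ and vector $e$.

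We now construct a formal series $\sum_j n^{-j}v_j$, with all $v_j\in\mathcal S$, that is annihilated by (22). Write $S_0=S|_{t=0}$. Below, the $\mathcal D_l$ are the differential operators obtained by Taylor expansion in $t$. Their coefficients are polynomial in $\tau$, so they preserve $\mathcal S$.

*A negative rate.* Put $\tau=n^2t$. Then (22) expands as
$$n^2\Big(\partial_\tau-S_0+\sum_{l\ge1}n^{-l}\mathcal D_l\Big).$$
Take $Z=S_0$ and $v_0$ as above, and solve successively $(\partial_\tau-S_0)v_j=-\sum_{l=1}^j\mathcal D_lv_{j-l}$.

*A non-real eigenvalue.* Put $\tau=nt$. Then (22) expands as
$$n^2\Big(-S_0+\sum_{l\ge1}n^{-l}\mathcal D_l\Big),\qquad \mathcal D_1=\partial_\tau-\tau\,\partial_tS+i\big((\partial_{\xi_b}S)\partial_b+\tilde B\big),$$
with coefficients evaluated at $t=0$.

Differentiating $S\Pi=0$ and using $\Pi S=0$ gives $\Pi(\partial_tS)\Pi=0$ and $\Pi(\partial_{\xi_b}S)\Pi=0$. Hence
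$$\Pi\mathcal D_1v=(\partial_\tau+iK)v\qquad\text{whenever }v=\Pi v .$$
Since $K(0)$ is real, its non-real eigenvalues come in conjugate pairs. So $Z=-iK$, acting on $\ker S_0$, has an eigenvalue with negative real part at $0$. Take $v_0=\Pi v_0$ as above.

We must solve
$$S_0v_j=\sum_{l=1}^j\mathcal D_lv_{j-l}\qquad(j\ge1).$$
Inductively, the right side is annihilated by $\Pi$, so this equation determines $(1-\Pi)v_j\in\mathcal S$. The condition that $\Pi$ annihilate the next right side has the form $(\partial_\tau+iK)\Pi v_j=q$, with $q\in\mathcal S$ already known. The ODE fact solves it.

In either case, truncate the series at high order and multiply by $e^{in\xi\cdot x}$. The Taylor remainders are controlled by the exponential decay in $\tau$. We obtain $\zeta_n$ with
$$\|\zeta_n(\varepsilon)\|+\sup_t\|(\partial_t+\hat L^t)\zeta_n\|=O(n^{-m-1}),\qquad\zeta_n(0)=e^{in\xi\cdot x}\big(v_0(0,x)+O(1/n)\big).$$
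Take $w_0=e^{-in\xi\cdot x}\,\overline{v_0(0,x)}$. The left side of (21) tends to $\int|v_0(0,x)|^2dx>0$, while the right side is $O(1/n)$. ∎

This proves the last sentence of Theorem A.

### 6.3 Destabilizing quadratic terms

It remains to treat nonnegative rates for which $(\star)$ fails. Then one of the spaces $V_6$, $V_8$, $V_{12}$, $V_1\oplus V_{1'}$ has rate zero. Call this space $V$.

The torsion of $\varphi_*$ at the point $0$ can be any prescribed tensor $T_*$. Indeed, start with any G₂-structure and add $X\lrcorner\psi$, where $X$ is $C^0$-small and vanishes at $0$. By (8), this changes the torsion at $0$ by $\nabla X(0)$, which is arbitrary.

Replace $P$ by $P+NQ$, with $N\in\mathbb R$. At $x=0$ and $t=0$, this adds $Nb$ to $\xi_aB^a$, where $b=dQ_{T_*}\circ\sigma(T)$. So it adds $-N(\Pi_0b\Pi_0)^t$ to $K(0)$.

By (8), $b$ annihilates $\mathcal G$, so it induces a map $\bar b$ on $\mathcal V$. Suppose that $\bar b$ preserves $V$ and has a non-real eigenvalue there. Then $\Pi_0b\Pi_0$ has that eigenvalue too. By continuity of eigenvalues, $K(0)/N$ has a non-real eigenvalue for large $N$. By §6.1 and Lemma 7, the flow of $P+NQ$ is not well-posed.

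It therefore suffices to find a quadratic $Q$ and a tensor $T_*$ with this property.

**The cases $V=V_{12}$, $V_6$, $V_1\oplus V_{1'}$.** Let $T_{27}$ be the trace-free symmetric part of $T$, and take
$$Q(T)=\tfrac17(\operatorname{tr}T)\,(T_{27},\mathsf VT),\qquad T_*=g .$$
Then $dQ_{T_*}(\dot T)=(\dot T_{27},\mathsf V\dot T)$. From (7) and (8),
$$\bar b(h,0)=(hJ,0)\ \text{ on }V_{12},\qquad\bar b(0,X)=(0,\tfrac32\,\xi\times X)\ \text{ on }V_6,$$
$$\bar b(g^\perp,0)=(0,6\xi),\qquad\bar b(0,\xi)=(-\tfrac17g^\perp,0).$$
So $\bar b$ preserves these three spaces, and its square on them is $-1$, $-\frac94$ and $-\frac67$ respectively.

**The case $V=V_8$.** Take
$$Q(T)=(TT^t-T^tT,\,0),\qquad T_*=h_0,\quad 0\ne(h_0,0)\in V_8 .$$
For $h\in V_8$ the tensor $hJ$ is skew, so
$$\bar b(h,0)=(2[hJ,h_0],0)=(2[h,Jh_0],0).$$
Identify $V_8$ with the trace-free Hermitian $3\times3$ matrices. Then $\bar b$ is the commutator with a nonzero element of $\mathfrak{su}(3)$. It is a nonzero skew-symmetric endomorphism of $V_8$, so it has a non-real eigenvalue.

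This proves 3 ⇒ 1 and completes the proof of Theorem A. ∎

## 7. Proof of Theorem C

For $s=\pm1$, define a natural operator $P_s$ by
$$D\Theta\big(P_s(\varphi)\big)=dd^*\psi+s\,d^*d\psi+k\,d\big((C_0-\operatorname{tr}T)\varphi\big).$$
The flow of $P_1$ is (3).

**The rates.** Let $\gamma=(h,X)$ and $\eta=D\Theta\,\gamma$. We have $d^*\psi=*d\varphi$, and $\sigma(\operatorname{tr}T)=\langle\xi,X\rangle$ by (8). So the symbol of $P_s$, transported to 4-forms, is
$$\eta\mapsto-\xi\wedge(\xi\lrcorner*\gamma)-s\,\xi\lrcorner(\xi\wedge\eta)-k\langle\xi,X\rangle\,\xi\wedge\varphi .$$
We read off the rates using (19) and (20).

- Modulo $\xi\wedge\Lambda^3$, the symbol is multiplication by $-s$.
- On $V_{12}$ we have $*\gamma=-\eta$ and $X=0$, so the symbol gives $\eta$.
- For $\gamma=(0,\xi)$ we have $*\gamma=\eta=-\xi\wedge\varphi$, so the symbol gives $(k-1)\eta$.

Therefore
$$\kappa_1=\kappa_6=\kappa_8=-s,\qquad\kappa_{12}=1,\qquad\kappa_{1'}=k-1.\tag{23}$$

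**Coclosedness is preserved.** Along the flow of $P_s$, the form $z=d\psi$ satisfies $\partial_tz=s\,dd^*z=s\Delta_dz$. Lemma 3 applies for either sign of $s$, so $z(0)=0$ implies $z\equiv0$. Hence the flows of $P_1$ and $P_{-1}$ have the same solutions on $M$ for coclosed initial data.

**The case $k\ge1$.** By (23), $P_{-1}$ satisfies $(\star)$. Section 4 gives existence and uniqueness.

**The case $k<1$.** No rate of $P_1$ vanishes, and $\kappa_{1'}<0$. Section 4 gives uniqueness, and Proposition 6(b) gives generic non-existence.

**The flow $\partial_t\psi=-\Delta_d\psi$.** Its rates are the negatives of (23) with $s=1$ and $k=0$. None vanishes, and $\kappa_{12}=-1$. The same two results apply.

**The flow $\partial_t\varphi=\Delta_d\varphi$.** By [DGK, §2.9],
$$\Delta_d\varphi=\big(\tfrac16Rg+\tfrac14F+\tfrac13|T|^2g-T^tT\big)\diamond\varphi-(\operatorname{div}T)\lrcorner\psi .$$
By (4), $\kappa_8=1$ and the other four rates equal $-1$. Theorem B applies. ∎

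## References

- **[BX]** R. Bryant, F. Xu, *Laplacian flow for closed G₂-structures: short time behavior*, arXiv:1101.2004.
- **[CK]** B. Chow, D. Knopf, *The Ricci Flow: An Introduction*, AMS, 2004.
- **[CM]** G. Catino, C. Mantegazza, *Short-time existence for the Schouten flow*, arXiv:2609.06503.
- **[CN]** D. Crowley, J. Nordström, *New invariants of G₂-structures*, Geom. Topol. 19 (2015).
- **[DGK]** S. Dwivedi, P. Gianniotis, S. Karigiannis, *Flows of G₂-structures, II: Curvature, torsion, symbols, and functionals*, Pure Appl. Math. Q. 21 (2025); arXiv:2311.05516.
- **[Dw]** S. Dwivedi, *Ricci-harmonic flow of G₂ and Spin(7)-structures*, arXiv:2601.05210.
- **[FFLMS]** D. Fadel, U. Fowdar, E. Loubeau, A. Moreno, H. Sá Earp, *Flows of geometric structures II*, arXiv:2607.23231.
- **[G1]** S. Grigorian, *Short-time behaviour of a modified Laplacian coflow of G₂-structures*, Adv. Math. 248 (2013).
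- **[G2]** S. Grigorian, *Modified Laplacian coflow of G₂-structures on manifolds with symmetry*, arXiv:1504.05506, §5.1.
- **[Jo]** D. Joyce, *Compact Manifolds with Special Holonomy*, Oxford, 2000.
- **[KMT]** S. Karigiannis, B. McKay, M.-P. Tsui, *Soliton solutions for the Laplacian co-flow of some G₂-structures with symmetry*, Differential Geom. Appl. 30 (2012).
- **[La]** P. Lax, *Asymptotic solutions of oscillatory initial value problems*, Duke Math. J. 24 (1957).
- **[LM]** J.-L. Lions, B. Malgrange, *Sur l'unicité rétrograde dans les problèmes mixtes paraboliques*, Math. Scand. 8 (1960).
- **[Me]** G. Métivier, *Remarks on the well-posedness of the nonlinear Cauchy problem*, arXiv:math/0611441.
- **[Pe]** A. M. Petcu, *The hypersymplectic flow descended from the G₂-Laplacian coflow*, arXiv:2604.18554.
- **[Ta]** M. Taylor, *Partial Differential Equations III*, 2nd ed., Springer, 2011.
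- **[WW]** H. Weiss, F. Witt, *A heat flow for special metrics*, Adv. Math. 231 (2012).
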